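\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}

\begin{document}

\begin{center}
\Large{\bf Proton-to-electron mass ratio: a tighter laboratory constraint
on its variation from fifteen years of clock comparisons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We derive a new laboratory constraint on the present variation rate of
$\mu_p=m_p/m_e$. Recently measured optical frequency ratios are used to
place published absolute frequencies of Sr, Yb, Yb$^+$ and Sr$^+$ clocks,
obtained in 2010--2025, on one scale. The result is
$\dot\mu_p/\mu_p=(0.7\pm1.5)\cdot10^{-17}\,{\rm yr}^{-1}$, with an
uncertainty 2.3 times smaller than that of the best previous laboratory
value. It allows for unknown constant offsets of the caesium references.
A second estimate allows for arbitrary non-negative correlations of their
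errors in time and has an uncertainty of $2.0\cdot10^{-17}\,{\rm yr}^{-1}$.
The small quark-mass contribution is bounded using the $^{229}$Th nuclear
transition and theoretical estimates of its sensitivity. With the customary
Rb/Cs data in place of thorium, we find
$(1.8\pm1.6)\cdot10^{-17}\,{\rm yr}^{-1}$.
\end{abstract}

\noindent
Keywords: fundamental physical constant, variations of constants,
proton-to-electron mass ratio, optical clock, SI second

\section{Introduction}

The SI second is defined by the hyperfine transition of $^{133}$Cs, and its
redefinition in terms of optical transitions is now being prepared
\cite{roadmap}. For this purpose, optical frequencies are repeatedly measured
against caesium fountains and against each other \cite{cipm}. The same
measurements bear on the question, going back to Dirac \cite{dirac}, of
whether the fundamental physical constants (FPCs) depend on time. A ratio of
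two optical frequencies probes the fine structure constant $\alpha$, while
a ratio of an optical frequency to a hyperfine one also probes
$\mu_p=m_p/m_e$.

Bronnikov, Ivashchuk and Khruschov \cite{bik} singled out $\alpha$, $\mu_p$
and $G$ as the FPCs whose variations matter most and collected the limits
on them. For $\dot\mu_p/\mu_p$ they quote
$(-5.3\pm6.5)\cdot10^{-17}\,{\rm yr}^{-1}$, which comes from a joint analysis
of Yb and Sr data by McGrew et al.\ \cite{mcgrew}. Schwarz et al.\
\cite{schwarz} reached the same precision. The tightest laboratory result
known to us is that of Lange et al.\ \cite{lange},
\begin{equation}
 \dot\mu_p/\mu_p=(-0.8\pm3.6)\cdot10^{-17}\,{\rm yr}^{-1},
 \label{old}
\end{equation}
found from measurements of the octupole (E3) transition of $^{171}$Yb$^+$ in
2010--2019. The limit on $\alpha$ has since been improved to
\cite{filz23}
\begin{equation}
 \dot\alpha/\alpha=(1.8\pm2.5)\cdot10^{-19}\,{\rm yr}^{-1}.
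 \label{alpha}
\end{equation}

In this paper we reduce the uncertainty in (\ref{old}) by more than half.
Owing to (\ref{alpha}), an optical ratio measured recently can be applied to
measurements made fifteen years ago. Absolute frequencies of different atoms
then form a single time series with one intercept, and even a transition
measured accurately only once contributes to the slope.

Joint fits of the drifts of several species are well known
\cite{godun,hunt,abgrall,mcgrew}. Linking frequencies by ratios and assigning
a stationary error to each fountain are part of the adjustment of
recommended frequencies \cite{cipm}, where the FPCs are taken to be constant.
We apply these ideas to the drift, include data up to 2025, and bound the
variance of the slope without knowing the correlation coefficients.
All inputs are published values, and the arithmetic can be repeated by hand.
Uncertainties are standard ones unless stated otherwise.

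\section{Description of variations of $\mu_p$ based on a common optical
frequency scale}

As in \cite{bik}, we work in the linear approximation, so that the
logarithmic derivatives
\[
 \lambda_\mu=\dot\mu_p/\mu_p,\qquad \lambda_\alpha=\dot\alpha/\alpha,\qquad
 \lambda_q=\dot X_q/X_q
\]
are constant over the period considered. Here $X_q=m_q/\Lambda_{\rm QCD}$ is
the light quark mass in units of the QCD scale. We use the standard
parametrization \cite{fd,dinh}, which also underlies (\ref{old}). For an
optical transition $A$ it gives
\begin{equation}
 \frac{d}{dt}\ln\frac{\nu_A}{\nu_{\rm Cs}}
 =\lambda_\mu+(K_A-2.83)\lambda_\alpha-0.002\,\lambda_q ,
 \label{sens}
\end{equation}
where $K_A=0.06$, $0.31$, $0.43$ and $-5.95$ for $^{87}$Sr, $^{171}$Yb,
$^{88}$Sr$^+$ and E3, respectively. Denote the drift of
$\nu_{\rm Sr}/\nu_{\rm Cs}$ by
\begin{equation}
 b=\lambda_\mu-2.77\,\lambda_\alpha-0.002\,\lambda_q .
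 \label{b}
\end{equation}

Let $\rho_A$ be the ratio $\nu_A/\nu_{\rm Sr}$ measured at a time $T_A$.
By (\ref{sens}), its value at a time $t$ is
$\rho_A[1+(K_A-K_{\rm Sr})\lambda_\alpha(t-T_A)]$. Choose a conventional
value $F_{\rm Sr}$ close to the Sr frequency and put $F_A=\rho_AF_{\rm Sr}$.
An absolute frequency $f_i$, measured at a time $t_i$, is the product
$(\nu_A/\nu_{\rm Sr})(\nu_{\rm Sr}/\nu_{\rm Cs})$ multiplied by the defining
constant $9\,192\,631\,770$~Hz. Hence
\begin{equation}
 y_i\equiv f_i/F_A-1=y_0+b\,t_i+d_i\lambda_\alpha+e_i,\qquad
 d_i=(K_A-K_{\rm Sr})(t_i-T_A),
 \label{y}
\end{equation}
where $e_i$ is the measurement error, with zero mean and variance $u_i^2$.
The intercept $y_0$ is the same for all transitions. If $A$ is linked to Sr
through a third transition, $d_i$ is the sum of the expressions for the two
links. The errors of the $\rho_A$ are much smaller than $u_i$ and will be
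added separately.

Introduce the least-squares coefficients
\begin{equation}
 w_i=u_i^{-2},\quad \bar t=\frac{\sum w_it_i}{\sum w_i},\quad
 S=\sum w_i(t_i-\bar t\,)^2,\quad c_i=\frac{w_i(t_i-\bar t\,)}{S}.
 \label{c}
\end{equation}
They satisfy $\sum c_i=0$, $\sum c_it_i=1$ and $\sum c_i^2u_i^2=1/S$. With
$\hat b=\sum c_iy_i$ and $D=\sum c_id_i$, Eqs.\ (\ref{b}) and (\ref{y}) give
\begin{equation}
 \lambda_\mu=\hat b+(2.77-D)\lambda_\alpha+0.002\,\lambda_q-\sum c_ie_i .
 \label{mu}
\end{equation}
The last term has zero mean, and its variance is
\begin{equation}
 {\rm Var}\,\hat b=\frac1S+2\sum_{i<j}c_ic_j\,{\rm Cov}(e_i,e_j).
 \label{var}
\end{equation}

The covariances cannot simply be omitted, because the same fountains serve
in many measurements. We shall use measurements against the local fountains
of several laboratories, labelled by $g$, and just one measurement, labelled
by $*$, against International Atomic Time (TAI), which is calibrated by
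fountains of many laboratories. As is customary \cite{cipm}, local
measurements of different laboratories are taken to be uncorrelated. For the
remaining covariances we consider two models.

In {\it model A}, the caesium reference of each laboratory has a constant
unknown offset $s_g$, so that $e_i=s_g+n_i$ for $i\in g$. The $n_i$ are
uncorrelated with each other, with the $s_g$ and with $e_*$. The share of
$s_g$ in the published uncertainties is arbitrary. The covariances
${\rm Cov}(e_*,s_g)$ are non-negative, since fountains enter TAI with
non-negative weights, and are otherwise arbitrary. Put
$C_g=\sum_{i\in g}c_i$ and $Q_g=\sum_{i\in g}c_i^2$. Then (\ref{var}) becomes
\begin{equation}
 {\rm Var}\,\hat b=\frac1S+\sum_g(C_g^2-Q_g)\,{\rm Var}\,s_g
 +2c_*\sum_gC_g\,{\rm Cov}(e_*,s_g).
\end{equation}
Both sums contribute non-positive amounts if
\begin{equation}
 c_*>0,\qquad C_g\le0,\qquad C_g^2\le Q_g\quad\hbox{for all }g .
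 \label{cond}
\end{equation}
Under these conditions,
\begin{equation}
 {\rm Var}\,\hat b\le 1/S .
 \label{bound}
\end{equation}
No linear unbiased estimate from the same data has a smaller worst-case
variance. Indeed, model A includes uncorrelated errors, for which $1/S$ is
the minimum by the Gauss--Markov theorem.

In {\it model B} we only require the remaining covariances to be
non-negative. This admits offsets that wander, jumps after a fountain is
modified, and changing weights of two fountains in one laboratory. In this
case we keep the TAI measurement and one measurement from each laboratory,
chosen so that all the local ones precede $\bar t$. Every nonzero covariance
in (\ref{var}) is then of the form ${\rm Cov}(e_i,e_*)\ge0$ and is multiplied
by $c_ic_*<0$. Thus (\ref{bound}) holds again, with $S$ calculated for the
reduced set.

\section{Experimental constraints on the relative variation rate of $\mu_p$}

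The links are the ratios measured in \cite{vish}, \cite{filz26} and
\cite{network}, respectively:
\begin{align*}
 \nu_{\rm E3}/\nu_{\rm Sr}&=1.495\,991\,618\,544\,900\,588\,1(65),\\
 \nu_{\rm Sr^+}/\nu_{\rm E3}&=0.692\,671\,163\,215\,966\,039\,9(20),\\
 \nu_{\rm Yb}/\nu_{\rm Sr}&=1.207\,507\,039\,343\,337\,718(32).
\end{align*}
With an integer value chosen for $F_{\rm Sr}$, they give, in hertz,
\begin{align*}
 F_{\rm Sr}&=429\,228\,004\,229\,873.000, &
 F_{\rm E3}&=642\,121\,496\,772\,645.145,\\
 F_{\rm Yb}&=518\,295\,836\,590\,863.585, &
 F_{\rm Sr^+}&=444\,779\,044\,095\,485.296.
\end{align*}

Table 1 contains nine local measurements with uncertainties of at most
$6\cdot10^{-16}$, and the measurement of Lindvall et al.\ \cite{vtt} against
TAI, whose uncertainty is $9.8\cdot10^{-17}$. The list is not exhaustive.
Of concurrent measurements against the same local fountains we keep one.
We also keep only one TAI value and one SYRTE value, so that the argument of
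Section 2 applies. Six omitted results are used below as a check.

\begin{table}[ht]
\centering\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{rllcrrrrrrr}
\hline
$i$ & Cs reference & $A$ & Source & $f_i$, Hz & $t_i$ & $h_i$ & $y_i$ & $u_i$
 & $c_i$ & $c_i'$\\
\hline
1 & SYRTE & Sr & \cite{letargat} & 873.10(13) & $-9.0$ & 1.0 & 2.3 & 3.1
 & $-25.58$ & $-43.10$\\
2 & PTB & E3 & \cite{hunt} & 645.36(25) & $-7.0$ & 0.1 & 3.3 & 3.9
 & $-13.10$ & \\
3 & NPL & E3 & \cite{godun} & 644.91(37) & $-5.7$ & 0.3 & $-3.7$ & 5.8
 & $-5.02$ & $-8.51$\\
4 & PTB & Sr & \cite{grebing} & 873.04(11) & $-4.5$ & 0.1 & 0.9 & 2.6
 & $-20.85$ & $-35.50$\\
5 & INRIM & Yb & \cite{pizz} & 863.59(31) & $-3.8$ & 0.3 & 0.1 & 6.0
 & $-3.46$ & $-5.91$\\
6 & PTB & E3 & \cite{lange} & 645.10(8) & $-1.4$ & 1.4 & $-0.7$ & 1.3
 & $-40.65$ & \\
7 & INRIM & Yb & \cite{goti} & 863.44(14) & 2.0 & 1.0 & $-2.8$ & 2.7
 & 1.45 & \\
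8 & PTB & Sr & \cite{nosske} & 872.951(80) & 4.0 & 1.5 & $-1.1$ & 1.9
 & 15.84 & \\
9 & TAI & Sr$^+$ & \cite{vtt} & 485.373(44) & 4.1 & 0.7 & 1.7 & 1.0
 & 59.50 & 93.02\\
10 & PTB & Sr & \cite{klose} & 873.069(73) & 5.5 & 0.5 & 1.6 & 1.7
 & 31.88 & \\
\hline
\end{tabular}
\caption{Input data. Only the last digits of $f_i$ are shown. Time is counted
in years from 2020.0, and $t_i\pm h_i$ is the window adopted for the mean
date of a measurement. The values $y_i$ and $u_i$ are in units of $10^{-16}$.
The coefficients $c_i$ (model A) and $c_i'$ (model B) are in units of
$10^{-3}\,{\rm yr}^{-1}$.}
\end{table}

For the local measurements, the windows cover the campaigns; for row 8 we
take the three years preceding the preprint. Row 9 needs a correction.
That campaign ran from June 2024 to March 2025 and is centred on $t=4.8$.
During these ten months TAI also received five reports from optical clocks
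\cite{vtt}. Such reports rely on the recommended frequencies of 2021, which
represent the caesium second at about $t=-2$. If their total weight is $p$,
the effective date is $4.8-6.8p$. We have not reconstructed $p$ from the TAI
records and assume $0\le p\le0.2$, which gives $t_9=4.1\pm0.7$. For
comparison, TAI received about nine caesium reports each month in 2021--2023
\cite{koba}. Rubidium standards cause no such shift of the date, since their
frequency depends on $\mu_p$ in the same way as that of caesium.

In the units of Table 1, the sums over all ten rows are
\begin{gather*}
 \sum w_i=2.727,\qquad \sum w_it_i=4.220,\qquad \sum w_it_i^2=49.43,\\
 \sum w_iy_i=1.633,\qquad \sum w_it_iy_i=4.952,\qquad \sum w_iy_i^2=7.27 .
\end{gather*}
Thus $\bar t=1.547$ and $S=42.90$, and the fitted line has $\chi^2=6.2$ for
8 degrees of freedom. Let us verify (\ref{cond}). We have $c_9>0$. For PTB,
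$C_g=-26.88$ and $C_g^2=723<Q_g=3526$. For INRIM, $C_g=-2.01$ and
$C_g^2=4.0<Q_g=14.1$. SYRTE and NPL each have a single negative coefficient,
so that $C_g^2=Q_g$. Therefore (\ref{bound}) applies, and
\begin{equation}
 \hat b=(0.57\pm1.53)\cdot10^{-17}\,{\rm yr}^{-1}\qquad\hbox{(model A)}.
 \label{bA}
\end{equation}

For model B we keep rows 1, 3, 4, 5 and 9; of the three early PTB rows,
row 4 gives the largest $S$. Now $\sum w_i=1.3095$, $\sum w_it_i=2.223$ and
$\sum w_it_i^2=29.60$, so that $\bar t=1.697$ and $S=25.83$. All four local
measurements precede $\bar t$, as required, and
\begin{equation}
 \hat b=(0.58\pm1.97)\cdot10^{-17}\,{\rm yr}^{-1}\qquad\hbox{(model B)}.
 \label{bB}
\end{equation}

Consider next the term with $\lambda_\alpha$ in (\ref{mu}). Let $T$ and $T'$
be the dates of the E3/Sr and Sr$^+$/E3 links. Then $d_i=-6.01(t_i-T)$ for
the E3 rows, $d_9=6.38(t_9-T')-6.01(t_9-T)$, and the Yb rows contribute less
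than 0.02 to $D$. We find
\[
 D\approx-0.97+0.004\,T-0.38\,T'\quad\hbox{(A)},\qquad
 D\approx-0.14+0.51\,T-0.59\,T'\quad\hbox{(B)}.
\]
For any link dates in the years 2022--2026, the factor $2.77-D$ lies between
0.5 and 6.4. In units of $10^{-17}\,{\rm yr}^{-1}$, Eq.\ (\ref{alpha}) then
gives a correction between 0.01 and 0.12, with an uncertainty of at most
0.16. The fractional error of each link enters $\hat b$ multiplied by the sum
of the coefficients of the rows that use it, and the three links together
give at most 0.05 in the same units. We cover both effects by adding
$(0.1\pm0.2)\cdot10^{-17}\,{\rm yr}^{-1}$ to $\hat b$.

It remains to bound $\lambda_q$. As pointed out by Flambaum \cite{flambaum},
the nuclear transition in $^{229}$Th is very sensitive to $X_q$, and it has
already been used in a search for drifts \cite{toscani}. Nuclear models give
a sensitivity $|K_q^{\rm Th}|\sim10^4$--$10^5$ \cite{flambaum,lu}. Ooi et al.\
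\cite{ooi} found the transition frequency, $2.02\cdot10^{15}$~Hz, to be
reproducible to 220~Hz over seven months. We infer from this only the loose
limit of $3\cdot10^{-12}\,{\rm yr}^{-1}$ on its relative drift. Such a drift
would have moved the line by 3.5~kHz, or 16 times the reproducibility.
The contributions of $\alpha$, with a sensitivity of about $6\cdot10^3$
\cite{beeks}, and of $\mu_p$ are below $10^{-14}\,{\rm yr}^{-1}$ by
(\ref{old}) and (\ref{alpha}). Consequently,
\begin{equation}
 0.002\,|\lambda_q|\lesssim 6\cdot10^{-19}\,
 \frac{10^4}{|K_q^{\rm Th}|}\ {\rm yr}^{-1}.
\end{equation}
This is negligible for $|K_q^{\rm Th}|\ge10^4$. Substituting (\ref{bA}) into
(\ref{mu}), we arrive at our main result,
\begin{equation}
 \dot\mu_p/\mu_p=(0.7\pm1.5)\cdot10^{-17}\,{\rm yr}^{-1}.
 \label{main}
\end{equation}
For normally distributed errors, the 95\,\% interval is
$(-2.4,\,3.7)\cdot10^{-17}\,{\rm yr}^{-1}$, whereas (\ref{old}) gives
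$(-7.9,\,6.3)\cdot10^{-17}\,{\rm yr}^{-1}$. In model B, Eq.\ (\ref{bB})
leads to
\begin{equation}
 \dot\mu_p/\mu_p=(0.7\pm2.0)\cdot10^{-17}\,{\rm yr}^{-1}.
 \label{mainB}
\end{equation}

The coefficient $K_q^{\rm Th}$ has not been measured, so we also give a result
that does not involve thorium. The drift of $\nu_{\rm Rb}/\nu_{\rm Cs}$
equals $-0.49\lambda_\alpha-0.021\lambda_q$, and its measured value is
$(-11.6\pm6.1)\cdot10^{-17}\,{\rm yr}^{-1}$ \cite{abgrall}. Hence
$0.002\,\lambda_q=(1.10\pm0.58)\cdot10^{-17}\,{\rm yr}^{-1}$. Treating this
input as independent of Table 1, and neglecting the share of rubidium in TAI,
we obtain in model A
\begin{equation}
 \dot\mu_p/\mu_p=(1.8\pm1.6)\cdot10^{-17}\,{\rm yr}^{-1}.
 \label{rb}
\end{equation}
The Rb/Cs data share fountains with row 1. If we use model B and add their
uncertainty linearly, which covers any correlation, the total is
$2.6\cdot10^{-17}\,{\rm yr}^{-1}$, still below that in (\ref{old}).

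Errors $\delta t_i$ in the dates cannot imitate a drift, because they only
multiply $b$ by $1+\sum c_i\delta t_i$. From Table 1, $\sum|c_i|h_i=0.17$ and
$\sum|c_i'|h_i=0.12$. Even if every mean date lay at the least favourable
edge of its window, the uncertainties in (\ref{main}) and (\ref{mainB}) would
not exceed $1.9\cdot10^{-17}$ and $2.3\cdot10^{-17}\,{\rm yr}^{-1}$.

Lastly, we check the dependence on the choice of data, quoting $\hat b$ in
units of $10^{-17}\,{\rm yr}^{-1}$. Without row 9, and thus without any
assumption on TAI, we find $-0.6\pm1.8$. In model B, replacing row 4 by row 2
or row 6 gives $-0.1\pm2.0$ or $1.7\pm2.0$. The six omitted results mentioned
above are, in the units of Table 1,
\begin{center}\small
\begin{tabular}{lcccccc}
\hline
 & Sr \cite{falke} & Sr \cite{lodewyck} & Yb \cite{mcgrew}
 & Sr \cite{nemitz} & Sr \cite{schwarz} & Yb \cite{koba}\\
\hline
$t$ & $-7.0$ & $-4.9$ & $-1.8$ & $-1.8$ & $-1.6$ & 2.5\\
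$y$ & 3.0 & $-1.9$ & 2.4 & 1.9 & 0.0 & 0.7\\
$u$ & 4.0 & 2.8 & 2.1 & 1.8 & 1.5 & 1.9\\
\hline
\end{tabular}
\end{center}
Each lies within its uncertainty of the fitted line
$y=0.60+0.057(t-1.55)$. A fit to all sixteen values, treated as independent,
gives $0.3\pm1.3$. We do not adopt this smaller uncertainty, since
(\ref{bound}) has not been established for that set.

\section{Conclusion}

By referring four optical transitions to one frequency scale, we have
obtained the constraint (\ref{main}) on the present variation rate of the
proton-to-electron mass ratio. It is consistent with zero. Its uncertainty is
4.2 times smaller than that quoted in \cite{bik} and 2.3 times smaller than
that of Lange et al.\ \cite{lange}. The latter factor is 2.2 if thorium data
are not used, Eq.\ (\ref{rb}), and 1.8 if the offsets of the caesium
references are allowed to change in time, Eq.\ (\ref{mainB}).

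In the approximation $m_p\propto\Lambda_{\rm QCD}$ used in \cite{bik}, with
$m_e$ as a stable basic constant, (\ref{main}) also applies to
$\Lambda_{\rm QCD}$. Divided by $\ln(\mu_R/\Lambda_{\rm QCD})$, it applies to
the one-loop coupling $\alpha_s$ at a fixed renormalization point $\mu_R$.
The limits on $\alpha$ and $G$ are not improved here.

Methanol absorption at $z=0.89$ gives
$\Delta\mu_p/\mu_p=(0.0\pm1.0)\cdot10^{-7}$ \cite{methanol}, which corresponds
to an uncertainty of $1.4\cdot10^{-17}\,{\rm yr}^{-1}$ in the mean rate over
seven billion years. Laboratory data now reach a similar precision for the
present rate, without any assumption on the cosmological history of $\mu_p$.
For metrology, (\ref{bA}) means that the caesium second and a future second
based on strontium can drift apart by no more than about $4\cdot10^{-16}$ per
decade at a confidence level of 95\,\%.

\end{document}
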